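\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\heat}{\square}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A Pointwise Proof of Cao's Eigenvalue Formula]{A Pointwise Proof of Cao's Eigenvalue Formula under the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Cao's formula for the derivative of the lowest eigenvalue of $-\Delta+cR$ along the Ricci flow, and so of its monotonicity for $c\ge\frac14$. We apply the heat operator to the logarithmic form of the eigenvalue equation and use the divergence theorem once. The same computation covers the normalized flow.
\end{abstract}

\maketitle

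\section{The Lowest Eigenvalue of $-\Delta+cR$}

Consider a smooth Ricci flow
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij},\qquad 0\le t<T,$$
on a closed manifold $M^n$. We take $M$ to be connected; Remark \ref{r:after} removes this assumption. For a constant $c$, write $\lambda(t)$ for the lowest eigenvalue of $-\Delta+cR$ at time $t$. It is simple, and there is a unique function $f=f(\cdot,t)$ with
\begin{equation}\label{e:eigen}
-\Delta f+cRf=\lambda f,\qquad f>0,\qquad \int_M f^2\,d\mu=1.
\end{equation}
Perelman \cite{P} proved that $\lambda$ is nondecreasing when $c=\frac14$. Cao \cite{C1} treated $c=\frac12$ for nonnegative curvature operator, and J.-F. Li \cite{L1} removed the curvature hypothesis. In \cite[Theorem 1.5]{C2}, Cao obtained an exact formula for $\lambda'$ for all $c\ge\frac14$. For a recent application, see Kazaras and Sweeney \cite{KS}.

\begin{rema}\label{r:smooth}
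For any smooth family of metrics, $\lambda$ and $f$ are smooth in $t$. This is standard, and \cite{C2} quotes the $C^1$ version from perturbation theory; we include the reason for completeness. Fix $k\ge0$ and $0<\alpha<1$, and consider
$$(t,u,\ell)\longmapsto\Big((-\Delta+cR-\ell)u,\ \int_M u^2\,d\mu-1\Big)\in C^{k,\alpha}\times\mathbb R$$
for $(u,\ell)\in C^{k+2,\alpha}\times\mathbb R$. (Near $t=0$, first extend the family of metrics smoothly to small negative times.) The derivative in $(u,\ell)$ at $(t_0,f,\lambda)$ is
$$(\psi,\sigma)\longmapsto\Big((-\Delta+cR-\lambda)\psi-\sigma f,\ 2\int_M f\psi\,d\mu\Big).$$
It is invertible, because the self-adjoint elliptic operator $-\Delta+cR-\lambda$ has kernel $\mathbb Rf$ and range $f^\perp$. The implicit function theorem gives a smooth curve of normalized eigenfunctions $u(t)$, positive for $t$ near $t_0$. A positive eigenfunction cannot be orthogonal to $f(t)$, so $\ell(t)=\lambda(t)$ and $u(t)=f(t)$. As $k$ is arbitrary, $f$ is smooth on $M\times[0,T)$.
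\end{rema}

\begin{rema}\label{r:earlier}
The earlier proofs known to us differentiate an integral. Cao \cite{C2}, Li \cite[Section 2]{L1}, and Guo, Philipowski and Thalmaier \cite{GPT} differentiate the Rayleigh quotient. They then bring the result to a sum of squares by further integral identities, which take several integrations by parts. Oliynyk, Suneeta and Woolgar \cite{OSW} and Li \cite[Sections 4--5]{L1} follow Perelman: they solve the conjugate heat equation backwards for a density $e^{-v}$ and differentiate $\int_M(4cR+|\nabla v|^2)e^{-v}d\mu$. Li's version is brief, but it takes Perelman's formula for the case $c=\frac14$ as an input.
\end{rema}

\begin{rema}\label{r:closest}
The closest earlier work concerns the weighted scalar curvature. Put $\heat=\frac{\partial}{\partial t}-\Delta$. If $\heat v=0$, then
$$\heat\big(R+2\Delta v-|\nabla v|^2\big)=2|Rc+\nabla^2v|^2.$$
See Streets \cite[Proposition 1.1]{S}, who refers to \cite[Lemma 6.88]{CC} for the Ricci flow case, and Y. Wang \cite{W}. Streets and Wang use this identity to show that lower bounds for the weighted scalar curvature are preserved. The identities \eqref{e:R}--\eqref{e:grad} below, and the way they combine into a square, are the same as in those works. What we add is the choice $v=-2\log f$. This function need not solve the heat equation, but for it the expression being differentiated is constant in space, and the terms containing $\heat v$ form a weighted divergence.
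\end{rema}

We now prove Cao's theorem. The proof solves no auxiliary evolution equation, differentiates no integral, and does not use Perelman's formula.

\begin{theo}[Cao \cite{C2}]\label{t:main}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow on a closed manifold $M^n$, and let $c\ge\frac14$. Let $\lambda$ and $f$ be as in \eqref{e:eigen}, and define $\varphi$ by $e^{-\varphi}=f^2$. Then
\begin{equation}\label{e:main}
\frac{d\lambda}{dt}=\frac12\int_M|Rc+\nabla^2\varphi|^2e^{-\varphi}d\mu+\frac{4c-1}{2}\int_M|Rc|^2e^{-\varphi}d\mu\ \ge\ 0.
\end{equation}
\end{theo}

\begin{proof}
Dividing the eigenvalue equation by $f=e^{-\varphi/2}$ gives
\begin{equation}\label{e:log}
\lambda(t)=cR+\tfrac12\Delta\varphi-\tfrac14|\nabla\varphi|^2 .
\end{equation}
Set $w=\heat\varphi$. For any smooth function $\varphi$ on a Ricci flow one has the standard identities
\begin{align}
\heat R&=2|Rc|^2,\label{e:R}\\
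\heat\Delta\varphi&=\Delta w+2\langle Rc,\nabla^2\varphi\rangle,\label{e:lap}\\
\heat|\nabla\varphi|^2&=2\langle\nabla\varphi,\nabla w\rangle-2|\nabla^2\varphi|^2.\label{e:grad}
\end{align}
The first is Hamilton's equation for the scalar curvature \cite{H}. The second holds because $\partial_tg^{ij}=2R^{ij}$, while $g^{ij}\partial_t\Gamma_{ij}^k=\nabla^kR-2\nabla_iR^{ik}=0$ by the contracted Bianchi identity. The third is Bochner's formula, whose Ricci term is cancelled by the derivative of $g^{ij}$.

Apply $\heat$ to \eqref{e:log}. The left side depends on $t$ alone, so
$$\lambda'=2c|Rc|^2+\langle Rc,\nabla^2\varphi\rangle+\tfrac12|\nabla^2\varphi|^2+\tfrac12\big(\Delta w-\langle\nabla\varphi,\nabla w\rangle\big).$$
That is, at every point of $M$,
\begin{equation}\label{e:point}
\lambda'=\tfrac12|Rc+\nabla^2\varphi|^2+\tfrac{4c-1}{2}|Rc|^2+\tfrac12e^{\varphi}\Div\big(e^{-\varphi}\nabla w\big).
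\end{equation}
Integrate against the probability measure $e^{-\varphi}d\mu$. The last term drops out by the divergence theorem, and \eqref{e:main} remains.
\end{proof}

\begin{rema}\label{r:after}
(i) The sign of $\lambda'$ can be read off without integrating: the last term of \eqref{e:point} is nonnegative at a spatial minimum of $w$. The equality in \eqref{e:main} holds for every real $c$.

(ii) If $M$ has several components $M_i$ and $f>0$ satisfies \eqref{e:eigen}, then $\lambda$ is the lowest eigenvalue on each $M_i$. Applying the theorem on each $M_i$ and averaging with the weights $\int_{M_i}f^2d\mu$ gives \eqref{e:main} on $M$.
\end{rema}

\section{The Lowest Eigenvalue under the Normalized Ricci Flow}

Suppose next that
$$\frac{\partial}{\partial t}g_{ij}=-2R_{ij}+\frac{2r}{n}g_{ij},\qquad r=\frac{\int_MR\,d\mu}{\int_Md\mu},$$
and define $\lambda$, $f$ and $\varphi$ as before. A constant test function shows that $\lambda\le cr$. Formula \eqref{e:norm1} below, and \eqref{e:norm2} for $c=\frac14$, are due to Cao \cite[Theorem 2.1]{C2}. For general $c$, \eqref{e:norm2} is due to Li \cite{L2}.

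\begin{theo}\label{t:norm}
Along the normalized Ricci flow on a closed manifold $M^n$,
\begin{equation}\label{e:norm1}
\frac{d\lambda}{dt}=-\frac{2r}{n}\lambda+\int_M\Big(\tfrac12|Rc+\nabla^2\varphi|^2+\tfrac{4c-1}{2}|Rc|^2\Big)e^{-\varphi}d\mu .
\end{equation}
Equivalently,
\begin{equation}\label{e:norm2}
\begin{split}
\frac{d\lambda}{dt}={}&\frac{2r}{n}(\lambda-cr)+\frac12\int_M\Big|Rc+\nabla^2\varphi-\frac rn g\Big|^2e^{-\varphi}d\mu\\
&+\frac{4c-1}{2}\int_M\Big|Rc-\frac rn g\Big|^2e^{-\varphi}d\mu .
\end{split}
\end{equation}
In particular, $\lambda'\ge0$ whenever $c\ge\frac14$ and $r\le0$.
\end{theo}

\begin{proof}
The new term in the flow is an infinitesimal homothety. It contributes nothing to the variation of the connection or of $Rc$, and it adds $-\frac{2r}{n}g^{ij}$ to $\partial_tg^{ij}$. The right side of \eqref{e:log} is the trace of
$$cR_{ij}+\tfrac12\nabla_i\nabla_j\varphi-\tfrac14\nabla_i\varphi\nabla_j\varphi,$$
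so the right side of \eqref{e:point} gains exactly the term $-\frac{2r}{n}\lambda$. Integrating as before gives \eqref{e:norm1}.

Since $\int_M|\nabla\varphi|^2e^{-\varphi}d\mu=\int_M(\Delta\varphi)e^{-\varphi}d\mu$, equation \eqref{e:log} yields
$$\int_M(4cR+\Delta\varphi)e^{-\varphi}d\mu=4\lambda .$$
Expanding the squares, we find that the two integral terms in \eqref{e:norm2} add up to the integral in \eqref{e:norm1} plus $-\frac{4r}{n}\lambda+\frac{2c}{n}r^2$. Hence the two formulas agree. The last assertion follows from \eqref{e:norm2} and $\lambda\le cr$.
\end{proof}

We also recover Cao's statement for surfaces.

\begin{coro}[\cite{C2}]
For $c\ge\frac14$, the function $e^{rt}\lambda(t)$ is nondecreasing along the normalized Ricci flow on a closed surface. If $r\le0$, so is $\lambda(t)$.
\end{coro}

\begin{proof}
The flow preserves area, so $r$ is constant by the Gauss--Bonnet theorem. For $n=2$, \eqref{e:norm1} gives $\lambda'+r\lambda\ge0$. The second claim is contained in Theorem \ref{t:norm}.
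\end{proof}

\end{document}
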